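\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}
\makeatletter\let\c@equation\c@subsection\makeatother
\renewcommand{\theequation}{\thesubsection}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{construction}[subsection]{Construction}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sm}{\wedge}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
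\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\colim}{colim}

\title[Gottlieb's conjecture on fibrations over spheres]{Gottlieb's conjecture on fibrations over spheres via the convolution smash product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gottlieb conjectured in 1976 that a fibration over a sphere is surjective on integral homology if its fiber is a connected finite complex with non-zero Euler characteristic. We disprove this over every sphere of even dimension at least four, and show that over these spheres the Becker--Gottlieb transfer imposes the only restriction. There are counterexamples even among smooth bundles of closed manifolds. The construction uses the convolution smash product of spectra parametrized by an Eilenberg--Mac\,Lane space.
\end{abstract}

\maketitle
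\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The Euler characteristic of a finite complex restricts the fibrations in which the complex can occur as a fiber. An early instance is a theorem of Gottlieb~\cite{Got65}, which implies that a fibration over $S^2$ has a section if its fiber $F$ is a connected finite complex with $\chi(F)\neq 0$. Over spheres of higher dimension there need not be a section, as the bundle $S^2\to\mathbb{C}P^3\to S^4$ shows, but one can still ask for a section in homology. We define the \emph{degree} of a fibration $E\to S^d$ to be the non-negative generator of the image of $H_d(E)\to H_d(S^d)=\bZ$. The transfer of Becker and Gottlieb~\cite{BG76} shows that the degree divides $\chi(F)$. In the problem list of the 1976 Stanford conference, Gottlieb predicted that much more is true~\cite[Problem~7]{Got78}.

\begin{conjecture}[Gottlieb]
A Hurewicz fibration over a sphere whose fiber is a connected finite complex with non-zero Euler characteristic is surjective on integral homology. In other words, it has degree one.
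\end{conjecture}

For spheres of odd dimension, the conjecture follows from Weingram's incompressibility theorem~\cite{Wei71}. Over $S^{2k}$, the degree is the order of a class in $H_{2k-1}(F)$, and Gottlieb showed that this class vanishes with coefficients in every field~\cite[\S 4]{Got69}. Hence the conjecture holds if $H_{2k-1}(F)$ has no element whose order is the square of a prime. It also holds for smooth bundles with a compact Lie structure group (see Remark~\ref{rem:Lie}). Gottlieb posed the problem again in 1999~\cite{Got99}, and to our knowledge it has remained open for every $S^{2k}$ with $k\geq 2$.

The purpose of this paper is to settle all of these remaining cases. Our tool is the convolution smash product of spectra parametrized by an $E_\infty$ space, which was developed by Ando, Blumberg, and Gepner~\cite{ABG18} and, in terms of retractive spaces, by Hebestreit, Sagave, and Schlichtkrull~\cite{HSS20}. It turns the obstruction to building a counterexample into multiplication by a single element of a commutative ring spectrum.

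\subsection{Degrees and Euler characteristics}
Our main result determines which degrees and Euler characteristics occur together.

\begin{theorem}\label{thm:main}
Let $k\geq 2$, $m\geq 1$, and $\chi$ be integers. There is a Hurewicz fibration of degree $m$ over $S^{2k}$ whose fiber is a connected finite complex with Euler characteristic $\chi$ if and only if $m$ divides $\chi$. In this case the fiber can be chosen to be $(2k-2)$-connected.
\end{theorem}

Together with the known cases, this decides the conjecture over every sphere.

\begin{corollary}\label{cor:main}
Let $d\geq 1$. Gottlieb's conjecture holds over $S^d$ if and only if $d$ is odd or $d=2$.
\end{corollary}

In terms of the evaluation subgroups $G_n(F)\subseteq\pi_n(F)$ of~\cite{Got69}, the conjecture says that the integral Hurewicz map vanishes on $G_n(F)$ when $\chi(F)\neq 0$. The theorem shows that for every odd $n\geq 3$, the image of $G_n(F)$ can contain an element of order $|\chi(F)|$, the largest order that the transfer permits.

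\subsection{Bundles of closed manifolds}
One might hope to save the conjecture by restricting it to smooth bundles. The smoothing theorem of Casson and Gottlieb~\cite{CG77} does not decide this, since it multiplies the fiber by a torus and so makes the Euler characteristic zero. We show that the conjecture fails in this setting as well.

\begin{theorem}\label{thm:smooth}
For all $k\geq 2$ and $m\geq 1$, there is a smooth fiber bundle of degree $m$ over $S^{2k}$ whose fiber is a closed $(2k-2)$-connected manifold $Z$ with $\chi(Z)\neq 0$.
\end{theorem}

Thus there is a family of diffeomorphisms of $Z$, parametrized by $S^{2k-1}$, whose orbits represent a homology class of order $m$.

\subsection{Translation invariant parametrized spectra}
Let $n=2k-1$, and let $K$ be a topological abelian group of type $K(\bQ/\bZ,n)$. Translation by an element $\alpha\in\pi_n(K)$ of order $m$ defines a fibration of degree $m$ over $S^{2k}$ with fiber $K$. Using an action of a compact Lie group, we exhaust it by fibrations with finite fibers. These fibers have Euler characteristic zero. The task is therefore to attach finitely many cells to $K$, with non-zero alternating count, so that the translations extend over the new cells.

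If the cells have large dimension, this is a question about spectra parametrized by $K$. Under the convolution smash product, these are the modules over the commutative ring spectrum $R=\bS[\Omega K]$, and translation is the product with a pullback of the universal $R$-line bundle. So we need a finite $R$-module with non-zero Euler characteristic that is annihilated by a certain class $a\in\pi_{n-1}(R)$. We construct it by patching free modules, following Milnor's method for projective modules~\cite[\S 2]{Mil71}. The patching datum is a solution of
\[ x\theta+\theta x\equiv \tfrac1m \pmod{\bZ} \]
on a graded lattice, where $\theta$ is an integral and $x$ a rational operator of odd degree. Over a field, the relation $x\theta+\theta x=1$ forces the Euler characteristic to vanish, and this is the reason behind Gottlieb's result in~\cite{Got69}. Modulo $\bZ$ there is a solution with Euler characteristic $m$.

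\subsection{Organization}
Section~\ref{sec:fibrations} recalls how fibrations over spheres are described by clutching maps. In Section~\ref{sec:convolution} we express translations through the convolution smash product, and in Section~\ref{sec:modules} we construct the invariant module. Section~\ref{sec:finite} returns to spaces and contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. Theorem~\ref{thm:smooth} is proved in Section~\ref{sec:smooth}.

\subsection{Notations and conventions}
Spaces are compactly generated, and we call a space a finite complex if it is homotopy equivalent to a finite CW complex. Homology has integer coefficients unless others are displayed. A subscript $\bQ$ denotes rationalization. We use the constructions of~\cite{HSS20} only through their underlying $\infty$-categories, so limits, colimits, and mapping spaces of retractive spaces and of spectra are the derived ones.

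\section{Fibrations over spheres}\label{sec:fibrations}
This section contains classical material on fibrations over $S^{n+1}$ for $n\geq 1$; compare~\cite{Got69}.

\begin{definition}
A \emph{clutching map} on a space $F$ is a map $\mu\colon S^n\times F\to F$ with $\mu(*,-)=\id_F$. A subspace $F'\subseteq F$ is \emph{invariant} if $\mu(S^n\times F')\subseteq F'$. If $F$ is path connected, the \emph{orbit class} $[\mu]\in H_n(F)$ is the image of the fundamental class of $S^n$ under $\mu(-,y)$ for any $y\in F$.
\end{definition}

\begin{construction}\label{constr:E}
Let $\mu$ be a clutching map on $F$. Since each $\mu(s,-)$ is a homotopy equivalence, the projection
\[ (D^{n+1}\times F)\cup_\mu F\longrightarrow D^{n+1}/S^n=S^{n+1} \]
has homotopy fiber $F$. We write $E(F)\to S^{n+1}$ for its replacement by a Hurewicz fibration. This construction is natural for inclusions of invariant subspaces and preserves homotopy pushouts. Up to fiber homotopy equivalence, every fibration over $S^{n+1}$ has this form, as one sees by trivializing its pullback to $D^{n+1}$.
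\end{construction}

\begin{lemma}\label{lem:degree}
If $F$ is path connected, then the degree of $E(F)\to S^{n+1}$ generates the annihilator of $[\mu]$ in $\bZ$.
\end{lemma}
\begin{proof}
Excision gives $H_{n+1}(E(F),F)\cong H_{n+1}((D^{n+1},S^n)\times F)\cong\bZ$, and the projection maps this group isomorphically to $H_{n+1}(S^{n+1})$. The boundary map to $H_n(F)$ sends the generator to $[\mu]$. So the claim follows from the exact sequence of the pair.
\end{proof}

\begin{remark}\label{rem:Lie}
Suppose that $n$ is odd and that $\mu$ comes from a smooth action of a compact connected Lie group $G$ on a compact connected manifold $F$ with $\chi(F)\neq 0$. A maximal torus $H\subseteq G$ then has a fixed point. Hence $[\mu]$ lies in the image of $H_n(G/H)=0$, and the degree is one.
\end{remark}

\section{Translations and the convolution smash product}\label{sec:convolution}
In this section $n\geq 2$ is arbitrary. We let $K$ be the realization of a simplicial abelian group of type $K(\bQ/\bZ,n)$ and write $t_y\colon K\to K$ for the translation by $y\in K$.

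\subsection{Parametrized spectra as modules}
Let $\cS_K\simeq\mathrm{Fun}(K,\cS_*)$ be the $\infty$-category of retractive spaces over $K$, and let $\Sp_K\simeq\mathrm{Fun}(K,\Sp)$ be that of parametrized spectra. We write $\Sigma_K$ and $\Sigma^\infty_K$ for the fiberwise suspension and suspension spectrum, and we set $\bS_y=\Sigma^\infty_K(K\amalg\{y\})$ for $y\in K$.

The \emph{convolution smash product} $M\star M'$ of two objects of $\Sp_K$ is the pushforward of their external smash product along the addition $K\times K\to K$; see~\cite[\S 4]{HSS20}. By~\cite[\S 10]{HSS20} it models Day convolution. In particular, it is symmetric monoidal, it preserves colimits in each variable, and $y\mapsto\bS_y$ is a symmetric monoidal functor.

Since $K$ is connected, the unit $\bS_0$ is a compact generator of $\Sp_K$. Its endomorphisms form the commutative ring spectrum
\[ R=\bS[\Omega K]=\Sigma^\infty_+K(\bQ/\bZ,n-1). \]
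Using~\cite[Proposition~7.1.2.7]{Lur17}, we identify $(\Sp_K,\star)$ with the symmetric monoidal $\infty$-category of $R$-modules. A \emph{finite cell module} is an $R$-module with a finite filtration whose quotients are of the form $\Sigma^iR$. We call these quotients its $i$-cells.

The Hurewicz theorem provides a splitting
\begin{equation}\label{eq:splitting}
\pi_{n-1}(R)=\pi_{n-1}(\bS)\oplus\pi_{n-1}(\Sigma^\infty\Omega K)\cong\pi_{n-1}(\bS)\oplus\pi_n(K).
\end{equation}
For $\alpha\in\pi_n(K)$, we write $a\in\pi_{n-1}(R)$ for the class corresponding to $(0,\alpha)$.

\begin{definition}
Let $V$ be an object of $\cS_K$ or $\Sp_K$. The assignment $y\mapsto(t_y)_!V$ is a based map from $K$ to $B\Aut(V)$, the space of objects equivalent to $V$. We write
\[ o_\alpha(V)\in\pi_n(B\Aut(V))\cong\pi_{n-1}(\Map(V,V),\id) \]
for the image of $\alpha\in\pi_n(K)$, and we call $V$ \emph{$\alpha$-invariant} if $o_\alpha(V)=0$.
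\end{definition}

\begin{lemma}\label{lem:obstruction}
For every $R$-module $M$, we have $o_\alpha(M)=a\cdot\id_M$ in $\pi_{n-1}\End_R(M)$.
\end{lemma}
\begin{proof}
Consider the functors $K\times\Sp_K\to\Sp_K$ that send $(y,M)$ to $(t_y)_!M$ and to $\bS_y\star M$. Both preserve colimits in $M$, and on the objects $M=\bS_z$ both restrict to the functor $(y,z)\mapsto\bS_{y+z}$. They are therefore equivalent. Hence the map defining $o_\alpha(M)$ factors as
\[ K\xrightarrow{\;y\mapsto\bS_y\;}B\GL_1(R)\xrightarrow{\;-\star M\;}B\Aut(M). \]
The first map deloops the canonical map $\Omega K\to\GL_1(\bS[\Omega K])$, so it sends $\alpha$ to $a$. On $\pi_n$, the second map induces the unit $\pi_{n-1}(R)\to\pi_{n-1}\End_R(M)$.
\end{proof}

\subsection{An arithmetic square}
The Bockstein $K\to K(\bZ,n+1)$ is a map of $E_\infty$ spaces. It induces a map of commutative ring spectra from $R$ to $R'=\bS[K(\bZ,n)]$, and hence a commutative square
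\begin{equation}\label{eq:square}
\vcenter{\xymatrix@-.5pc{ R\ar[r]\ar[d] & R'\ar[d]\\ R_\bQ\ar[r] & R'_\bQ. }}
\end{equation}
Let $\sigma\in\pi_n(R')$ be the stabilization of a generator of $\pi_n(K(\bZ,n))$. The ring $\pi_*(R'_\bQ)=H_*(K(\bZ,n);\bQ)$ is exterior on $\sigma$ if $n$ is odd and polynomial on $\sigma$ if $n$ is even. Since $K(\bQ/\bZ,n-1)$ is rationally acyclic for $n\geq 2$, we have $\pi_*(R_\bQ)=\bQ$.

\begin{lemma}\label{lem:square}
The square~\eqref{eq:square} is cartesian. Its Mayer--Vietoris boundary map $\partial\colon\pi_n(R'_\bQ)\to\pi_{n-1}(R)$ induces an isomorphism from $\bQ\sigma/\bZ\sigma$ onto the summand $\pi_n(K)$ of~\eqref{eq:splitting}.
\end{lemma}
\begin{proof}
The homotopy fiber of $K(\bQ/\bZ,n-1)\to K(\bZ,n)$ is $K(\bQ,n-1)$, which has the mod $p$ homology of a point for every prime $p$. Hence the cofiber of $R\to R'$ is a connective spectrum with vanishing mod $p$ homology for all $p$. Such a spectrum is rational, so the square is cartesian.

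The image of $\pi_n(R')=\pi_n(\bS)\oplus\bZ\sigma$ in $\pi_n(R'_\bQ)$ is $\bZ\sigma$. The kernel of the map $\pi_{n-1}(R)\to\pi_{n-1}(R')=\pi_{n-1}(\bS)$ is the summand $\pi_n(K)$. As $\pi_n(R_\bQ)$ and $\pi_{n-1}(R_\bQ)$ vanish, the second claim follows from exactness.
\end{proof}

Let $M$ be a finite cell module, and write $M_T=T\sm_RM$ for a commutative $R$-algebra $T$. Then $T\sm_R\End_R(M)\simeq\End_T(M_T)$. Smashing~\eqref{eq:square} with $\End_R(M)$ thus gives an exact sequence
\[ \pi_n\End_{R'}(M_{R'})\oplus\pi_n\End_{R_\bQ}(M_{R_\bQ})\to\pi_n\End_{R'_\bQ}(M_{R'_\bQ})\xrightarrow{\partial}\pi_{n-1}\End_R(M). \]
The unit $R\to\End_R(M)$ maps the Mayer--Vietoris sequence of~\eqref{eq:square} to this one. Together with Lemma~\ref{lem:obstruction}, this proves the following criterion.

\begin{corollary}\label{cor:criterion}
Let $M$ be a finite cell module, let $\alpha\in\pi_n(K)$, and choose $\lambda\in\bQ$ with $a=\partial(\lambda\sigma)$. Then $M$ is $\alpha$-invariant if and only if the endomorphism $\lambda\sigma\cdot\id$ of $M_{R'_\bQ}$ is the sum of two endomorphisms of degree $n$, one induced from $M_{R'}$ and one from $M_{R_\bQ}$.\qed
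\end{corollary}

\section{Invariant modules}\label{sec:modules}
We now construct invariant modules with non-zero Euler characteristic when $n$ is odd. Afterwards we explain why the situation is different when $n$ is even.

\subsection{Three lattices}
A \emph{lattice} in $\bQ^m$ is a finitely generated subgroup of rank $m$. The algebraic input is a decomposition of the scalar $1/m$ into three matrices, each of which preserves some lattice.

\begin{lemma}\label{lem:lattices}
For every $m\geq 1$, there is a graded abelian group $L=L_0\oplus L_1\oplus L_2$, with each $L_i$ free of rank $m$, together with homomorphisms $\theta\colon L\to L$ of degree $1$, $D\colon L\to L$ of degree $0$, and $x\colon L_\bQ\to L_\bQ$ of degree $-1$ such that
\begin{equation}\label{eq:relation}
x\theta+\theta x=\tfrac1m+D.
\end{equation}
\end{lemma}
\begin{proof}
Let $e$ be the $(m\times m)$-matrix all of whose entries are $1/m$. Then $e^2=e$, and
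\[ e=\tfrac1m+A+B \]
with $A$ strictly upper triangular and $B$ strictly lower triangular. Each of $A$, $e$, and $B$ satisfies a monic integral polynomial. Hence $\bZ[A]\cdot\bZ^m$, $\bZ[e]\cdot\bZ^m$, and $\bZ[B]\cdot\bZ^m$ are lattices. After rescaling them, we obtain lattices $L_0\subseteq L_1\subseteq L_2$ in $\bQ^m$ with
\[ AL_0\subseteq L_0,\qquad eL_1\subseteq L_1,\qquad BL_2\subseteq L_2. \]
Let $\theta$ be given by the inclusions $L_0\to L_1$ and $L_1\to L_2$, and set $D=A\oplus e\oplus B$. Let $x$ be given by
\[ \tfrac1m+A\colon(L_1)_\bQ\to(L_0)_\bQ\qquad\text{and}\qquad\tfrac1m+B\colon(L_2)_\bQ\to(L_1)_\bQ. \]
Then $x\theta+\theta x$ equals $\frac1m+A$ on $L_0$ and $\frac1m+B$ on $L_2$. On $L_1$ it equals $\frac2m+A+B=\frac1m+e$.
\end{proof}

\begin{construction}\label{constr:M}
Let $n\geq 3$ be odd. Let $N=N_0\vee N_1\vee N_2$, where the spectrum $N_i$ is a wedge of $m$ spheres of dimension $in$, and identify $H_{in}(N_i)$ with $L_i$. Every homogeneous endomorphism of $H_*(N)$ is induced by an element of $\pi_*\End(N)$, and $\pi_*\End(N)\otimes\bQ$ is the graded endomorphism ring of $H_*(N;\bQ)$. So we may view $\theta$ and $D$ as elements of $\pi_*\End(N)$ of degrees $n$ and $0$, and $x$ as a rational element of degree $-n$.

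In the graded ring
\[ \pi_*\End_{R'_\bQ}(R'_\bQ\sm N)\cong\bQ[\sigma]/(\sigma^2)\otimes\End(H_*(N;\bQ)), \]
the class $\sigma$ anticommutes with $x$ and $\theta$ because $n$ is odd. The element $u=1+\sigma x$ has degree zero and inverse $1-\sigma x$. By~\eqref{eq:relation}, it satisfies
\begin{equation}\label{eq:conjugation}
u\theta u^{-1}=\theta+\sigma(x\theta+\theta x)=\theta+\sigma D+\tfrac1m\sigma.
\end{equation}
We define an $R$-module $M$ by the cartesian square
\[ \xymatrix@-.5pc{ M\ar[rr]\ar[d] && R'\sm N\ar[d]\\ R_\bQ\sm N\ar[r] & R'_\bQ\sm N\ar[r]^-{u} & R'_\bQ\sm N, } \]
in which the two unlabeled maps to $R'_\bQ\sm N$ are induced by~\eqref{eq:square}.
\end{construction}

\begin{proposition}\label{prop:module}
The $R$-module $M$ is a finite cell module with $m$ cells in each of the dimensions $0$, $n$, and $2n$. It is $\alpha$-invariant for every $\alpha\in\pi_n(K)$ with $m\alpha=0$.
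\end{proposition}
\begin{proof}
With respect to the splitting $N=N_0\vee N_1\vee N_2$, the map $u$ is triangular with identities on the diagonal. So the filtration $N_0\subseteq N_0\vee N_1\subseteq N$ induces a filtration of the square defining $M$. By Lemma~\ref{lem:square}, its $i$th quotient is the smash product of~\eqref{eq:square} with $N_i$. Thus $M$ has a filtration with quotients $R\sm N_i$, which proves the first claim.

The two projections from $M$ induce maps
\[ \varphi'\colon M_{R'}\to R'\sm N\qquad\text{and}\qquad\varphi\colon M_{R_\bQ}\to R_\bQ\sm N. \]
They are equivalences because they are so on filtration quotients. After extending scalars to $R'_\bQ$, we have $\varphi'\simeq u\varphi$. We use $\varphi'$ to identify $M_{R'_\bQ}$ with $R'_\bQ\sm N$. Then $\theta+\sigma D$ is induced from $M_{R'}$, since $\theta$ and $D$ are integral and $\sigma\in\pi_n(R')$. The element $u\theta u^{-1}$ is induced from the endomorphism $\varphi^{-1}\theta\varphi$ of $M_{R_\bQ}$. By~\eqref{eq:conjugation}, the difference of these two elements is $\frac1m\sigma\cdot\id$.

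If $m\alpha=0$, then Lemma~\ref{lem:square} shows that $a=\partial(\lambda\sigma)$ for an integer multiple $\lambda$ of $1/m$. Hence Corollary~\ref{cor:criterion} applies.
\end{proof}

\subsection{Spheres of odd dimension}
Formula~\eqref{eq:conjugation} depends on the relation $\sigma^2=0$. When $n$ is even, the powers of $\sigma$ give an obstruction instead. This recovers the case of the conjecture that follows from~\cite{Wei71}, and we include the short argument.

\begin{proposition}\label{prop:even}
Let $n\geq 2$ be even, and let $\mu$ be a clutching map on a connected finite complex $F$ with $\chi(F)\neq 0$. Then $[\mu]=0$.
\end{proposition}
\begin{proof}
Suppose that $[\mu]\neq 0$. Then there is a map $\xi\colon F\to K$ that takes a non-zero value $\alpha\in\bQ/\bZ=\pi_n(K)$ on $[\mu]$. The maps $\xi\mu$ and $(s,y)\mapsto\alpha(s)+\xi(y)$ define the same class in $H^n(S^n\times F;\bQ/\bZ)$. A homotopy between them makes $\mu$ an equivalence from the family of translates of $\xi\colon F\to K$ to the constant family. Hence the module $M=\Sigma^\infty_K(K\amalg F)$ is $\alpha$-invariant. It has one cell for each cell of a finite CW model of $F$.

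We have $a=\partial(\lambda\sigma)$ with $\lambda\notin\bZ$. Corollary~\ref{cor:criterion} provides endomorphisms $\theta'$ of $M_{R'}$ and $\theta$ of $M_{R_\bQ}$, both of degree $n$, such that $\theta'=\theta+\lambda\sigma$ over $R'_\bQ$. For $i>0$, the trace of $\theta^i$ lies in $\pi_{in}(R_\bQ)=0$. So the binomial theorem shows that $\tr((\theta')^j)\in\pi_{jn}(R')$ has rationalization $\chi(F)\lambda^j\sigma^j$. The $j$th power of the fundamental class in $H^n(K(\bZ,n);\bZ)$ takes the value $j!$ on $\sigma^j$. Therefore $\chi(F)\lambda^jj!$ is an integer for all $j\geq 1$.

Let $p$ be a prime dividing the denominator of $\lambda$. For $j=2^r-1$, the $p$-adic valuation of $j!$ satisfies $v_p(j!)\leq v_2(j!)=j-r$. Hence $p^r$ divides $\chi(F)$ for all $r$, which is a contradiction.
\end{proof}

\section{From parametrized spectra to finite fibers}\label{sec:finite}
For the rest of the paper we fix $k\geq 2$ and $m\geq 1$, and we set $n=2k-1$. We first realize the module of Proposition~\ref{prop:module} by attaching cells to $K$. Then we replace $K$ by a finite complex.

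\begin{lemma}\label{lem:desuspension}
Let $M$ be an $\alpha$-invariant finite cell module. For all sufficiently large $d$, there is an $\alpha$-invariant retractive space $W$ with $\Sigma^\infty_KW\simeq\Sigma^dM$ that is obtained from $K$ by attaching one $(d+i)$-cell for each $i$-cell of $M$.
\end{lemma}
\begin{proof}
Let $W$ and $W'$ be retractive spaces, with $W$ obtained from $K$ by attaching finitely many cells. Then the canonical map
\begin{equation}\label{eq:SW}
\colim_d\Map(\Sigma_K^dW,\Sigma_K^dW')\longrightarrow\Map(\Sigma^\infty_KW,\Sigma^\infty_KW')
\end{equation}
is an equivalence. Indeed, both sides send finite colimits in $W$ to limits, and for $W=K\amalg\{y\}$ both are $\Omega^\infty\Sigma^\infty$ of the homotopy fiber of $W'$ over $y$.

Applying this to the attaching maps of $M$, one at a time, we find that some suspension of $M$ has the form $\Sigma^\infty_KW$ for a retractive space $W$ with the stated cells. Translations commute with $\Sigma_K$ and $\Sigma^\infty_K$. So the classes $o_\alpha(\Sigma_K^dW)$ are compatible as $d$ grows, and they map to $o_\alpha(\Sigma^\infty_KW)=0$. By~\eqref{eq:SW} for $W'=W$, they vanish for all large $d$.
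\end{proof}

If $W$ is obtained from a space $P$ by attaching finitely many cells, we write $\chi(W,P)$ for the alternating count of these cells.

\begin{proposition}\label{prop:extension}
Let $P$ be a space homotopy equivalent to $K$, let $\nu$ be a clutching map on $P$ with $m[\nu]=0$, and let $\varepsilon=\pm1$. Then there is a space $W$, obtained from $P$ by attaching finitely many cells of dimension at least $n+3$, such that $\chi(W,P)=\varepsilon m$ and $\nu$ extends to a clutching map on $W$.
\end{proposition}
\begin{proof}
Assume first that $P=K$ and $\nu(s,y)=\alpha(s)+y$ for a based map $\alpha\colon S^n\to K$. Then $m\alpha=0$ in $\pi_n(K)$. We apply Lemma~\ref{lem:desuspension} to the module of Proposition~\ref{prop:module}, with a large $d\geq n+3$ such that $(-1)^d=\varepsilon$. As $n$ is odd, the resulting space satisfies $\chi(W,K)=\varepsilon(m-m+m)=\varepsilon m$.

Since $W$ is $\alpha$-invariant, there is a family of equivalences $(t_{\alpha(s)})_!W\to W$ of retractive spaces, parametrized by $s\in S^n$, that is the identity at the base point. We forget the retractions and precompose with the canonical maps $W\to(t_{\alpha(s)})_!W$, which restrict to $t_{\alpha(s)}$ on $K$. This gives a map $S^n\times W\to W$ whose restriction to $(S^n\times K)\cup(*\times W)$ is homotopic to $\nu\cup\id_W$. By the homotopy extension property, $\nu\cup\id_W$ extends to $S^n\times W$.

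For the general case, note that restriction is a fibration from the space of self-maps of the pair $(W,K)$ to $\Map(K,K)$. Whether a clutching map extends thus depends only on the homotopy type of the pair and on the class of the clutching map in
\[ \pi_n(\Map(K,K),\id)\cong H^0(K;\bQ/\bZ)=\bQ/\bZ. \]
This class is determined by the orbit class. So we may choose a homotopy equivalence $K\to P$, let $\alpha$ correspond to $[\nu]$, and take $P\cup_KW$.
\end{proof}

\subsection{An exhaustion by finite complexes}
We now choose a model $P$ for $K$ in which the clutching map comes from a free action of a compact Lie group. This is possible because $\bQ/\bZ$ is divisible.

\begin{lemma}\label{lem:exhaustion}
Let $G=SU(k)$. There are a based map $\gamma\colon S^n\to G$ and a free $G$-CW complex $P$, with clutching map $\nu(s,y)=y\gamma(s)$, that have the following properties.
\begin{enumerate}[(i)]
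\item The space $P$ is homotopy equivalent to $K$, and $[\nu]$ has order $m$.
\item The space $P$ is the union of finite $G$-subcomplexes $P_1\subseteq P_2\subseteq\cdots$. Each $P_j$ is an $(n-1)$-connected finite complex with $\chi(P_j)=0$, and its orbit class has order $m$ in $H_n(P_j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a based map $S^{2k}\to BG$ on which the Chern class $c_k$ takes a non-zero value $c$, and let $\gamma$ be its adjoint. Let $\kappa\colon BG\to K(\bQ/\bZ,2k)$ represent the reduction of $c_k/(cm)$. Let $X$ be a CW model for the homotopy fiber of $\kappa$, and let $P\to X$ be the principal $G$-bundle classified by $X\to BG$. Then $P$ is the homotopy fiber of $X\to BG$, so $P\simeq K$. Up to sign, the inclusion of an orbit $G\to P$ corresponds to $\Omega\kappa$. This proves (i).

For (ii) we choose $X$ more carefully. The space $BG$ has a CW model of finite type with cells only in even dimensions. Let $Y$ be its $(n-1)$-skeleton. Since $n$ is odd, the map $Y\to BG$ is $n$-connected. It lifts to $X$ for dimension reasons. The lift is $(n-1)$-connected because $X\to BG$ is an isomorphism on $\pi_i$ for $i<n$. As the homotopy groups of $X$ are countable, we may assume that $X$ is obtained from $Y$ by attaching countably many cells of dimension at least $n$.

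Write $X$ as a union of finite subcomplexes $Y\subseteq X_1\subseteq X_2\subseteq\cdots$, and let $P_j$ be the preimage of $X_j$. Since $Y\to X_j$ is $(n-1)$-connected and $Y\to BG$ is $n$-connected, the map $X_j\to BG$ is $n$-connected. So its homotopy fiber $P_j$ is $(n-1)$-connected. The space $P_j$ is built from finitely many pieces $G\times D^i$. It is therefore a finite complex with $\chi(P_j)=\chi(G)\chi(X_j)=0$. Finally, $H_n(P)=\colim_jH_n(P_j)$, so the orbit class has order $m$ in $H_n(P_j)$ for all large $j$. We discard the remaining indices.
\end{proof}

\begin{construction}\label{constr:fibers}
We apply Proposition~\ref{prop:extension} to the space $P$ of Lemma~\ref{lem:exhaustion} and obtain a space $W$ with a clutching map $\mu$ that extends $\nu$. Let $C\subseteq W$ be the union of the closures of the attached cells. Since $C$ is compact, we have $C\cap P\subseteq P_j$ for all large $j$. For these $j$, the subspace $W_j=P_j\cup C$ is obtained from $P_j$ by attaching the same cells.

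The compact set $\mu(S^n\times C)$ lies in $W_j$ for all large $j$, and $P_j$ is invariant because it is a $G$-subspace. After discarding finitely many indices, we may thus assume that every $W_j$ is invariant.

For $r\geq 0$, let $W_j^{(r)}$ be the union of $r$ copies of $W_j$ along $P_j$, where $W_j^{(0)}=P_j$. It inherits a clutching map from $W_j$.
\end{construction}

\begin{proposition}\label{prop:fibers}
The space $W_j^{(r)}$ is an $(n-1)$-connected finite complex with Euler characteristic $\varepsilon rm$, and the fibration $E(W_j^{(r)})\to S^{2k}$ has degree $m$.
\end{proposition}
\begin{proof}
This space is obtained from $P_j$ by attaching finitely many cells of dimension at least $n+3$, with alternating count $\varepsilon rm$. In particular, $H_n(P_j)\to H_n(W_j^{(r)})$ is an isomorphism, and it preserves orbit classes. The claims now follow from Lemma~\ref{lem:exhaustion}(ii) and Lemma~\ref{lem:degree}.
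\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a fibration $E\to S^{2k}$ whose fiber $F$ is a finite complex, the composite of the transfer of~\cite{BG76} with the projection is multiplication by $\chi(F)$ on $H_{2k}(S^{2k})$. So the degree divides $\chi(F)$. Conversely, if $m$ divides $\chi$, we write $\chi=\varepsilon rm$ and apply Proposition~\ref{prop:fibers}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
A fibration over $S^1$ with connected fiber has a section. For $d=2$ we use the theorem of~\cite{Got65} that $G_1(F)$ is trivial for a connected finite complex $F$ with $\chi(F)\neq 0$. It says that the orbits of every clutching map $S^1\times F\to F$ are null-homotopic, so the degree is one by Lemma~\ref{lem:degree}. For odd $d\geq 3$, the conjecture follows from the same lemma and Proposition~\ref{prop:even}. For even $d\geq 4$, it fails by Theorem~\ref{thm:main} with $m=\chi=2$.
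\end{proof}

\section{Smooth bundles}\label{sec:smooth}
In this final section we show that $E(W_j^{(r)})$ is fiber homotopy equivalent to a smooth bundle for suitable $r\geq 1$ and $j$. The point is that the smoothing obstruction is additive in $r$ and becomes torsion as $j$ grows.

\subsection{The smoothing obstruction}
For a space $F$, let $\Wh(F)$ be the cofiber of the unit map $\Sigma^\infty_+F\to A(F)$ to Waldhausen's algebraic $K$-theory of $F$. Let $E\to B$ be a fibration whose base and fibers are finite complexes. Its parametrized $A$-theory Euler characteristic determines a class $w(E)$ in $\pi_0$ of the spectrum of sections of $b\mapsto\Wh(E_b)$. We use the following results.
\begin{enumerate}[(a)]
\item The class $w(E)$ vanishes if and only if $E$ is fiber homotopy equivalent to a bundle of compact smooth manifolds, possibly with boundary. This is the smooth index theorem of Dwyer, Weiss, and Williams together with its converse~\cite[\S\S 8 and 12]{DWW03}, which builds on~\cite{WJR13}. See also~\cite{KW09}.
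\item If $E$ is the fiberwise homotopy pushout of such fibrations $E_1\leftarrow E_0\to E_2$, then $w(E)$ is the sum of the images of $w(E_1)$, $w(E_2)$, and $-w(E_0)$; compare~\cite{KW09}. Indeed, $w(E)$ is the image of the class of $E\amalg E$ under a natural homomorphism from the Grothendieck group of fiberwise finite retractive spaces over $E$, and the relation already holds in that group.
\item The functor $A$ preserves sequential homotopy colimits, and it preserves $q$-connected maps for $q\geq 2$. The same then holds for $\Wh$. If $F$ is simply connected, then $\pi_0\Wh(F)=\pi_1\Wh(F)=0$. If in addition $\Omega F$ is rationally acyclic, then $\pi_*A(F)\otimes\bQ\cong K_*(\bZ)\otimes\bQ$. For these facts see~\cite{Wal78}. The groups $K_i(\bZ)\otimes\bQ$ vanish for even $i>0$ by~\cite{Bor74}.
\end{enumerate}

Suppose that $B=S^{2k}$ and that the fiber $F$ is simply connected. Evaluation at the base point maps the spectrum of sections to $\Wh(F)$, with homotopy fiber $\Omega^{2k}\Wh(F)$. By (c), the group containing $w(E)$ is therefore isomorphic to $\pi_{2k}\Wh(F)$, naturally in fiberwise maps. We view $w(E)$ as an element of the latter group.

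\begin{proposition}\label{prop:smoothing}
There are $r\geq 1$ and $j$ such that $E(W_j^{(r)})\to S^{2k}$ is fiber homotopy equivalent to a bundle of compact smooth manifolds.
\end{proposition}
\begin{proof}
The finite complex $P_j/G$ is homotopy equivalent to a compact smooth manifold with boundary. Pulling back the principal bundle $P_j\to P_j/G$ shows that $P_j$ is $G$-homotopy equivalent to a compact smooth $G$-manifold. The clutching map of $P_j$ comes from the $G$-action, so $w(E(P_j))=0$ by (a).

The inclusion $P_j\to W_j^{(r)}$ is $(2k+1)$-connected, and by (c) it induces an isomorphism on $\pi_{2k}\Wh$. Let $w_j^{(r)}\in\pi_{2k}\Wh(P_j)$ be the class corresponding to $w(E(W_j^{(r)}))$. We apply (b) to the pushouts
\[ W_j^{(r+1)}=W_j^{(r)}\cup_{P_j}W_j\qquad\text{and}\qquad W_{j+1}=W_j\cup_{P_j}P_{j+1}. \]
The first shows that $w_j^{(r)}=rw_j^{(1)}$, and the second shows that $w_j^{(1)}$ maps to $w_{j+1}^{(1)}$. So the classes $w_j^{(1)}$ define an element of
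\[ \colim_j\pi_{2k}\Wh(P_j)\cong\pi_{2k}\Wh(P). \]
The space $P\simeq K$ is simply connected, and both $P$ and $\Omega P$ are rationally acyclic. Hence $\pi_{2k}A(P)$ is a torsion group by (c), and so is $\pi_{2k-1}(\Sigma^\infty_+P)$. It follows that $\pi_{2k}\Wh(P)$ is a torsion group. Thus $rw_j^{(1)}=0$ for some $r\geq 1$ and some $j$, and (a) gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
By Propositions~\ref{prop:fibers} and~\ref{prop:smoothing}, there is a smooth bundle of degree $m$ over $S^{2k}$ whose fiber is a compact $(2k-2)$-connected manifold $V$ with $\chi(V)\neq 0$. Choose $q\geq 2k+2$ such that $V\times D^q$ has odd dimension. We multiply the bundle by $D^q$, round the corners, and pass to the fiberwise boundary. The result is a smooth bundle with closed fiber $Z=\partial(V\times D^q)$, and $\chi(Z)=2\chi(V)\neq 0$.

The pair $(V\times D^q,Z)=(V,\partial V)\times(D^q,S^{q-1})$ has relative cells only in dimensions at least $q$. So the inclusion of $Z$ is $(2k+1)$-connected, and so is the inclusion of total spaces. Hence $Z$ is $(2k-2)$-connected, and the new bundle again has degree $m$.
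\end{proof}

\end{document}
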